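\documentclass[paper=a4,english]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\OSp}{OSp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
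\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}

\title{Super moduli space, gravitinos, and the super Atiyah class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function on the moduli space of super Riemann surfaces can be varied repeatedly with respect to the metric and the gravitino.
These variations identify its jets with sequences of meromorphic densities whose poles are prescribed by the bracket of super conformal vector fields.
The case of order two is an explicit formula for the super Atiyah class of super moduli space, which solves a problem of Donagi and Witten; a cocycle is given by Poincar\'e series.
Variations of the gravitino alone describe the whole structure sheaf of super moduli space in terms of ordinary spin curves.
\end{abstract}

\addsec{Introduction}
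Let \(\fM_g\) be the moduli stack of smooth super Riemann surfaces of genus \(g\geq2\).
Write \(\Omega\) for its cotangent sheaf and \(\cI\) for the ideal of the diagonal.
The super Atiyah class of \(\fM_g\), which is the obstruction to a holomorphic connection, is the class of the extension
\begin{equation}\label{At}\tag{\(*\)}
0\longrightarrow\Sym^2\Omega\longrightarrow\cI/\cI^3\longrightarrow\Omega\longrightarrow0 .
\end{equation}
By \citet[Proposition 2.4 and Theorem 2.5]{DW-A}, who use the dual sequence, its restriction to the moduli stack \(\SM_g\) of spin curves has three components:
\begin{itemize}
\item the Atiyah class of the even tangent bundle,
\item the Atiyah class of the odd tangent bundle,
\item the first obstruction to a splitting of \(\fM_g\).
\end{itemize}
Donagi and Witten expressed the first and the last of these by line bundles on the square of the curve.
In the introduction of their paper they ask for an explicit formula for the super Atiyah class itself, with the three components as special cases, and leave this as an open problem.

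We solve this problem for every \(g\geq2\) and both parities of the spin structure.
A cotangent vector at a super Riemann surface \(X\) is a section \(q\) of the third power of the Berezinian.
We prove that \(\cI/\cI^3\) is the sheaf of antisymmetric sections of the corresponding line bundle on \(X\times X\) whose polar part along the diagonal has the form
\begin{equation}\label{P}\tag{\(**\)}
P(q)=\frac32\,\frac{\theta_{12}}{z_{12}^2}\,q(Z_2)+\frac{1}{2z_{12}}\,Dq(Z_2)+\frac{\theta_{12}}{z_{12}}\,\partial q(Z_2),
\end{equation}
and that the map to \(\Omega\) sends such a section to \(q\).
Here \(Z_i=(z_i,\theta_i)\) are super conformal coordinates, \(z_{12}=z_1-z_2-\theta_1\theta_2\) and \(\theta_{12}=\theta_1-\theta_2\).
This holds to all orders in the odd moduli.

The splitting problem has been studied intensively.
The stack \(\fM_g\) is not projected for \(g\geq5\) by \citet{DW-NP}, for \(g=4\) by \citet{DN}, and for all \(g\geq3\) and both parities by \citet{CDN}.
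For an arbitrary super manifold, \citet{CN} recover the higher obstructions from local representatives of the full Atiyah class.
To our knowledge, however, that class has not been computed for \(\fM_g\) beyond its restriction to \(\SM_g\).

Our starting point is an idea of \citet{JKT}.
They describe families of super Riemann surfaces by an underlying surface with a metric and a gravitino, which are subject to no constraint.
A functional on the moduli space can therefore be varied freely in these fields.
They observe for the sigma model action that invariance under diffeomorphisms and super symmetry makes the first variations holomorphic.
We apply this to an arbitrary function on \(\fM_g\) and vary more than once.
The same invariance then makes the higher variations meromorphic and dictates their poles.

Several ingredients are known.
The expression~\eqref{P} is the operator product of the super stress tensor at central charge zero \citep{FMS}.
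Ward identities on Riemann surfaces and localized gravitinos appear in \citet{EO} and \citet{VV}.
Regluing along circles is the Virasoro uniformization of \citet{Ko} and \citet{BS}, whose super version is due to \citet{Ma}.
For ordinary moduli problems, differential operators were described on powers of the underlying variety by \citet{BG} and \citet{EV}, and Theorem~\ref{thm:jets} is modelled on such descriptions.
The relation between Atiyah classes and Lie brackets is explained by \citet{Ka}.

The first section introduces variations of metric and gravitino that are concentrated along circles.
In the second section we use them to determine the jets of all orders on \(\fM_g\).

The third section contains the formula for the super Atiyah class.
We read off its three components and construct a cocycle.

In the fourth section only the gravitino is varied.
The outcome is a construction of the ringed space \(\fM_g\) from the universal spin curve: a function is a sequence of antisymmetric \(3/2\)-differentials with simple poles, linked by one residue condition.

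\section{Super Riemann surfaces}
We work with complex analytic families.
A base \(S\) is a complex super manifold, possibly multiplied by the spectrum of a local Artin algebra, and all statements are local on the base.
Odd parameters are adjoined to \(S\) whenever convenient.
A multilinear map is then determined by its values on even elements \citep[\S1.7]{DM}.
Functions on the base act from the right.

A family \(\pi\colon X\to S\) of super Riemann surfaces is covered by super conformal charts \(Z=(z,\theta)\).
We write \(\partial=\partial_z\) and \(D=\partial_\theta+\theta\partial\), so that \(D=(D\tilde\theta)\tilde D\) under a change of chart.
The calculus recalled below can be found in \citet{Fr} and \citet{Wi}.

\begin{defn}
A density of weight \(j\) is given in each chart by a function, subject to \(h=(D\tilde\theta)^j\tilde h\).
The sheaves of densities of weight \(-2\) and \(3\) are denoted by \(\cA\) and \(\cQ\).
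A circle is the positively oriented boundary of a closed disc \(|z-z_0|\leq r\) in the topological space underlying a chart.
\end{defn}

Up to parity, densities of weight \(1\) are sections of the Berezinian.
Their integral over a circle \(c\),
\[
\oint h=\frac1{2\pi i}\int_c\partial_\theta h\,dz ,
\]
is independent of the chart and vanishes if \(h=Df\).
For several variables, \(\oint_i\) denotes the integral in \(Z_i\).
These operators are odd and anticommute.
If \(h\) is holomorphic on the disc bounded by \(c\) and \(Z_2\) lies inside, then Cauchy's formula reads
\begin{equation}\label{eq:Cauchy}
\oint_1\frac{\theta_{12}}{z_{12}^{m+1}}\,h(Z_1)=\frac{\partial^mh(Z_2)}{m!},\qquad
\oint_1\frac{1}{z_{12}^{m+1}}\,h(Z_1)=\frac{D\partial^mh(Z_2)}{m!}.
\end{equation}
We call \(\eta\,\theta_{12}/z_{12}\), with a new odd parameter \(\eta\), a Cauchy kernel centred at \(Z_2\).
It is an even section of \(\cA\) near \(c\).
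In particular, a section \(q\) of \(\cQ\) is determined by the integrals \(\oint vq\) over small circles, with \(v\) even.

An even section \(v\) of \(\cA\) corresponds to the super conformal vector field \(V=v\partial+\frac12(Dv)D\).
The bracket of two such fields and their action on \(\cQ\) are
\begin{equation}\label{eq:bracket}
[v,w]=v\,\partial w-w\,\partial v+\tfrac12Dv\,Dw,\qquad
L_vq=v\,\partial q+\tfrac12Dv\,Dq+\tfrac32\partial v\,q .
\end{equation}
Integration by parts gives, for \(q\) of either parity,
\begin{equation}\label{eq:adjoint}
\oint[v,w]\,q=-\oint w\,L_vq .
\end{equation}

\begin{defn}\label{defn:reglue}
Let \(c_1,\dots,c_k\) be disjoint circles, which may be nested, and let \(v_i\) be an even section of \(\cA\) near \(c_i\).
Put \(S_k=S\times\Spec\bbC[\epsilon_1,\dots,\epsilon_k]/(\epsilon_1^2,\dots,\epsilon_k^2)\) with even \(\epsilon_i\).
The family \(X(\epsilon_1v_1,\dots,\epsilon_kv_k)\) over \(S_k\) is obtained by cutting \(X\times_SS_k\) along the circles and regluing.
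A function near \(c_i\) is a pair of functions, used inside and outside of \(c_i\) and both holomorphic near \(c_i\), with
\[
h_{\mathrm{in}}=(1+\epsilon_iV_i)\,h_{\mathrm{out}} .
\]
\end{defn}

\begin{ex}\label{ex:split}
Let \(X\) be the split surface of a spin curve \((C,L)\), where \(L^2=K\) is the canonical bundle.
Write \(v=a+2\theta\alpha\) and \(q=\frac12J+\theta T\).
Then \(a\) is a vector field, \(\alpha\) is a section of \(L^{-1}\) with odd coefficients, and \(J\) and \(T\) are sections of \(L^3\) and \(K^2\).
Let \(\phi\) be a smooth function that steps from \(0\) to \(1\) across the circle.
Up to normalization, \(X(\epsilon v)\) is the first order deformation with Beltrami differential \(a\,\bar\partial\phi\) and gravitino \(\alpha\,\bar\partial\phi\).
The integral
\[
\oint vq=\frac1{2\pi i}\int_c(aT+\alpha J)\,dz
\]
pairs them with the energy-momentum tensor \(T\) and the super current \(J\).
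Thus Definition~\ref{defn:reglue} is a holomorphic form of the variations of \citet{JKT}.
\end{ex}

We use the following standard deformation theory, see \citet{LR}, \citet{DW-NP}, \citet{CV} and \citet{FKP}.

\begin{thm}\label{thm:standard}
The stack \(\fM_g\) is a smooth Deligne--Mumford super stack of dimension \(3g-3|2g-2\) with reduced stack \(\SM_g\).
Let \(B\to\fM_g\) be an \'etale chart with universal family \(\pi\colon X\to B\), and let \(X_b\) be the pullback along \(b\colon S\to B\).
\begin{enumerate}
\item[(a)] Every deformation of \(X_b\) over \(S_k\) is induced by a unique extension \(\tilde b\colon S_k\to B\) of \(b\).
\item[(b)] We have \(R^1\pi_*\cQ=0\), and \(\pi_*\cQ\) is locally free and commutes with base change.
The Kodaira--Spencer map and Serre duality identify it, after reversing parity, with \(\Omega_B\).
The value of \(q\) on the tangent vector defined by \(X_b(\epsilon v)\) is \(\oint vq\).
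\end{enumerate}
\end{thm}

The last sentence fixes the sign of the identification.
All constructions below commute with changes of the chart \(B\) and therefore descend to \(\fM_g\).
The next lemma shows that the polar part~\eqref{P} has an invariant meaning.

\begin{lemma}\label{lemma:polar}
Let \(F(Z_1,Z_2)\) have weight \(3\) in both variables and be holomorphic off the diagonal in a chart, and let \(q\) be a section of \(\cQ\).
Both may depend on further parameters.
Then \(F-P(q)\) is holomorphic along the diagonal if and only if
\begin{equation}\label{eq:polar}
\oint_1v(Z_1)F(Z_1,Z_2)=(L_vq)(Z_2)
\end{equation}
for all circles around \(Z_2\) and all even sections \(v\) of \(\cA\) holomorphic on the enclosed disc.
In particular, this condition does not depend on the chart.
\end{lemma}
\begin{proof}
Expand \(F=\sum_{m\in\mathbb Z}z_{12}^m\bigl(a_m(Z_2)+\theta_{12}b_m(Z_2)\bigr)\).
By~\eqref{eq:Cauchy}, the left hand side of~\eqref{eq:polar} equals
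\[
\sum_{m\geq0}\frac1{m!}\bigl(D\partial^mv\;a_{-m-1}+\partial^mv\;b_{-m-1}\bigr)(Z_2).
\]
A polynomial \(v\) can be chosen so that only one of these derivatives is non-zero at \(Z_2\).
Comparison with~\eqref{eq:bracket} shows that~\eqref{eq:polar} holds exactly if \(b_{-1}=\partial q\), \(a_{-1}=\frac12Dq\), \(b_{-2}=\frac32q\), and all other coefficients of negative index vanish.
\end{proof}

\section{Higher variations}
Fix a chart \(B\) and let \(\cI\subset\cO_{B\times B}\) be the ideal of the diagonal.
The sheaf of \(N\)-jets is \(\cO_{B\times B}/\cI^{N+1}\), regarded as an \(\cO_B\)-module through the second factor.
A function on \(B\) defines a jet through the first factor.

\begin{defn}
Let \(f\) be a function on \(B\times B\) near the diagonal, let \(b\colon S\to B\), and let \(\tilde b\) be the extension that induces \(X_b(\epsilon_1v_1,\dots,\epsilon_kv_k)\).
The \(k\)-th variation \(\Phi_k(f)(v_1,\dots,v_k)\in\cO_S\) is the coefficient of \(\epsilon_1\cdots\epsilon_k\) in \(f(\tilde b,b)\).
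\end{defn}

The variation commutes with base change, is \(\cO_B\)-linear in \(f\), and is symmetric in the pairs \((c_i,v_i)\).
Setting \(\epsilon_i=0\) removes the circle \(c_i\).
Hence, writing \(v_I=(v_i)_{i\in I}\), we have the product rule
\begin{equation}\label{eq:Leibniz}
\Phi_k(ff')(v_1,\dots,v_k)=\sum_{I\sqcup I'=\{1,\dots,k\}}\Phi_{|I|}(f)(v_I)\,\Phi_{|I'|}(f')(v_{I'}).
\end{equation}

Let \(X^k\) be the \(k\)-th fibre power of \(X\) over \(B\), and \(X^{(k)}\subset X^k\) the open part where the underlying points are pairwise distinct.
A \(k\)-density is a section of \(\cQ^{\boxtimes k}\).
It is antisymmetric if the functions that represent it change sign when two arguments are exchanged.
We shift the parity of \(k\)-densities by \(k\), so that the identifications below are even.

\begin{prop}\label{prop:kernel}
There is a unique holomorphic \(k\)-density \(F_k=F_k(f)\) on \(X^{(k)}\) such that
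\begin{equation}\label{eq:kernel}
\Phi_k(f)(v_1,\dots,v_k)=\oint_k\cdots\oint_1v_1(Z_1)\cdots v_k(Z_k)\,F_k(Z_1,\dots,Z_k)
\end{equation}
for all disjoint circles and all \(v_i\), after any base change.
It is antisymmetric.
\end{prop}
\begin{proof}
Uniqueness follows by inserting Cauchy kernels.
Antisymmetry follows from uniqueness, because \(\Phi_k\) is symmetric and the \(\oint_i\) anticommute.

For existence we first treat one argument at a time.
Fix all pairs \((c_i,v_i)\) except the \(j\)-th, and let \(X'\) be the family reglued along these \(k-1\) circles.
By Theorem~\ref{thm:standard}(b), the differential of \(f(\cdot,b)\) at the classifying map of \(X'\) is a global section \(q'\) of \(\cQ\) on \(X'\).
Regluing \(X'\) along \(c_j\) changes the value of \(f\) by \(\epsilon_j\oint v_jq'\).
Away from the \(k-1\) circles, \(X'\) is the trivial deformation of \(X_b\).
There we may take the coefficient \(q_j\) of \(\prod_{i\neq j}\epsilon_i\) in \(q'\), and obtain
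\begin{equation}\label{eq:slot}
\Phi_k(f)(v_1,\dots,v_k)=\oint v_jq_j .
\end{equation}
The density \(q_j\) is holomorphic off the other circles, does not depend on \((c_j,v_j)\), and commutes with base change.

Now we prove the following statement by induction on \(j\).
For fixed \((c_i,v_i)\), \(i>j\), there is a \(j\)-density \(F^{j}\), holomorphic where its arguments are distinct and off \(c_{j+1},\dots,c_k\), such that
\[
\Phi_k(f)(v_1,\dots,v_k)=\oint_j\cdots\oint_1v_1\cdots v_j\,F^{j}
\]
for all choices of the first \(j\) pairs.
For \(j=0\) there is nothing to prove.
Given \(F^{j}\), regard \(Z_1,\dots,Z_j\) as additional parameters of the base, and choose small disjoint discs around these points that avoid the remaining circles.
Up to a sign and the odd factors \(\eta\), the value \(F^{j}(Z_1,\dots,Z_j)\) is the value of \(\Phi_k(f)\) on Cauchy kernels placed on the boundaries of the discs.
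Equation~\eqref{eq:slot} for the argument \(j+1\) therefore gives
\[
F^{j}=\oint_{j+1}v_{j+1}F^{j+1}.
\]
Here \(F^{j+1}\) is independent of \((c_{j+1},v_{j+1})\).
It is holomorphic in the parameters and in \(Z_{j+1}\), as long as \(Z_{j+1}\) is outside the discs and off \(c_{j+2},\dots,c_k\).
The displayed equation determines \(F^{j+1}\) on this set.
Hence \(F^{j+1}\) does not depend on the discs and has weight \(3\) in \(Z_1,\dots,Z_j\), as \(F^j\) does.
Shrinking the discs completes the induction step, and \(F_k=F^{k}\).
\end{proof}

So \(F_0\) is the value of the jet and \(F_1\) is its differential.
The singularities of the higher \(F_k\) come from gauge invariance.
A variation that extends over its disc does not change the surface, but it moves the other variations inside the disc.

\begin{prop}\label{prop:Ward}
Let \(k\geq2\).
Suppose that \(v\) is holomorphic on the closed disc bounded by \(c_1\), that \(c_2\) lies inside this disc, and that \(c_3,\dots,c_k\) lie outside.
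Then
\begin{equation}\label{eq:Ward}
\Phi_k(f)(v,w,v_3,\dots,v_k)=-\Phi_{k-1}(f)([v,w],v_3,\dots,v_k).
\end{equation}
Consequently, wherever \(Z_2,\dots,Z_k\) are distinct,
\begin{equation}\label{eq:OPE}
F_k(Z_1,\dots,Z_k)-P\bigl(F_{k-1}(\,\cdot\,,Z_3,\dots,Z_k)\bigr)\quad\text{is holomorphic along }Z_1=Z_2 .
\end{equation}
\end{prop}
\begin{proof}
Let \(V\) and \(W\) be the vector fields of \(v\) and \(w\).
Apply the super conformal automorphism \(1-\epsilon_1V\) to all functions inside \(c_1\).
The gluing along \(c_1\) becomes the identity, and the gluing along \(c_2\) becomes
\[
(1-\epsilon_1V)(1+\epsilon_2W)(1+\epsilon_1V)=1+\epsilon_2\bigl(W-\epsilon_1[V,W]\bigr).
\]
Thus \(X_b(\epsilon_1v,\epsilon_2w,\dots)\) and \(X_b(\epsilon_2(w-\epsilon_1[v,w]),\dots)\) are isomorphic deformations.
By Theorem~\ref{thm:standard}(a) they have the same classifying map.
Since \(\Phi_{k-1}\) is linear in its first argument by~\eqref{eq:slot}, the coefficient of \(\epsilon_1\cdots\epsilon_k\) gives~\eqref{eq:Ward}.

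Insert~\eqref{eq:kernel} on both sides and use~\eqref{eq:adjoint}.
As \(w,v_3,\dots,v_k\) are arbitrary, we get \(\oint_1vF_k=L_vF_{k-1}\), with \(L_v\) acting in \(Z_2\).
Lemma~\ref{lemma:polar} turns this into~\eqref{eq:OPE}.
\end{proof}

\begin{defn}
Let \(\cW^N\) be the sheaf on \(B\) of sequences \((F_0,\dots,F_N)\) of antisymmetric holomorphic \(k\)-densities \(F_k\) on \(X^{(k)}\) that satisfy~\eqref{eq:OPE} for \(2\leq k\leq N\).
Let \(\cH_k\) be the sheaf on \(B\) of antisymmetric \(k\)-densities that are holomorphic on all of \(X^k\).
\end{defn}

\begin{thm}\label{thm:jets}
For every \(N\), the map \(f\mapsto(F_0(f),\dots,F_N(f))\) is an isomorphism of \(\cO_B\)-modules
\[
\cO_{B\times B}/\cI^{N+1}\longrightarrow\cW^N .
\]
It maps \(\cI^k/\cI^{N+1}\) onto the subsheaf \(\cW^N_k\) of sequences with \(F_0=\dots=F_{k-1}=0\), and it identifies \(\cI^k/\cI^{k+1}=\Sym^k\Omega_B\) with \(\cH_k\).
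\end{thm}
\begin{proof}
By~\eqref{eq:Leibniz}, \(\Phi_j\) vanishes on \(\cI^k\) for \(j<k\).
Together with Proposition~\ref{prop:Ward} this shows that the map is well defined and respects the two filtrations.

Take a sequence in \(\cW^N_k\).
By~\eqref{eq:OPE} and antisymmetry, \(F_k\) is holomorphic wherever at most two of its arguments coincide.
The remaining set has codimension two.
By Hartogs' theorem, applied to the coefficients in the odd coordinates, \(F_k\) lies in \(\cH_k\).
So \(\cW^N_k/\cW^N_{k+1}\) injects into \(\cH_k\).
As the filtrations are finite, it remains to show that the composite \(\cI^k/\cI^{k+1}\to\cH_k\) is bijective.

By Theorem~\ref{thm:standard}(b), applied to one factor after the other, the direct image of \(\cQ^{\boxtimes k}\) is \((\pi_*\cQ)^{\otimes k}\).
Hence the right hand side of~\eqref{eq:kernel} identifies holomorphic \(k\)-densities on \(X^k\) with \(k\)-linear forms on the tangent bundle of \(B\), evaluated on the tangent vectors \(t_i\) defined by the \(v_i\).
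Under this identification \(\cH_k\) corresponds to the graded symmetric forms.
For \(f_1,\dots,f_k\in\cI\), equation~\eqref{eq:Leibniz} gives
\[
\Phi_k(f_1\cdots f_k)(v_1,\dots,v_k)=\sum_{\tau\in\mathfrak S_k}df_1(t_{\tau(1)})\cdots df_k(t_{\tau(k)}).
\]
This is the polarization map from \(\Sym^k\Omega_B\) to the graded symmetric forms, which is bijective in characteristic zero.
\end{proof}

\section{The super Atiyah class}
Let \(\Delta\subset X\times_BX\) be the divisor \(z_{12}=0\).
Denote by \(\cK\subset(\cQ\boxtimes\cQ)(2\Delta)\) the subsheaf of sections whose polar part is \(P(q)\) for some local section \(q\) of \(\cQ\).
By Lemma~\ref{lemma:polar} it is well defined, and the assignment \(F\mapsto q\) gives an exact sequence of \(\cO_B\)-modules on \(X\times_BX\),
\begin{equation}\label{eq:K}
0\longrightarrow\cQ\boxtimes\cQ\longrightarrow\cK\longrightarrow\cQ\longrightarrow0 ,
\end{equation}
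whose last term is placed on the diagonal.
Let \(\cE\) be the sheaf on \(B\) of antisymmetric sections of \(\cK\).

\begin{thm}\label{thm:Atiyah}
The antisymmetric part of the direct image of~\eqref{eq:K},
\begin{equation}\label{eq:E}
0\longrightarrow\cH_2\longrightarrow\cE\longrightarrow\pi_*\cQ\longrightarrow0 ,
\end{equation}
is exact and canonically isomorphic to~\eqref{At}.
Its extension class is the super Atiyah class of \(\fM_g\).
\end{thm}
\begin{proof}
A section of \(\cW^2_1\) is a triple \((0,q,F)\), where \(F\) is a section of \(\cE\) with image \(q\).
Thus \(\cE=\cW^2_1\), and the claim is the case \(N=2\) of Theorem~\ref{thm:jets}.
\end{proof}

\begin{rem}
On ordinary curves a bound on the pole order and a symmetry condition suffice, see (a) and (b) below.
The sheaf \(\cK\) cannot be defined in this way.
For any local function \(r\), the expression \((r(Z_1)+r(Z_2))/z_{12}\) is antisymmetric and less singular than~\eqref{P}, but it lies in \(\cK\) only for \(r=0\).
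The differential relation between the first two coefficients in~\eqref{P} is what joins the three components into one class.
\end{rem}

Let \(B_0\) be the reduced space of \(B\) and \((C,L)\) the spin curve over it.
The even and odd cotangent bundles are \(\Omega_+=\pi_*K^2\) and \(\Omega_-=\pi_*L^3\).
We write \(u=z_1-z_2\) and use \(\sim\) for equality of polar parts.

\begin{prop}\label{prop:components}
The three components of the restriction of~\eqref{eq:E} to \(B_0\) are the following sheaves of sections on \(C\times_{B_0}C\), holomorphic off the diagonal.
\begin{enumerate}
\item[(a)] The first obstruction is the extension of \(\Omega_+\) by \(\Lambda^2\Omega_-\) formed by the antisymmetric sections \(A\) of \(L^3\boxtimes L^3\) with at most a simple pole, \(A\sim2T(z_2)/u\).
\item[(b)] The even Atiyah class is the extension of \(\Omega_+\) by \(\Sym^2\Omega_+\) formed by the symmetric sections \(W\) of \(K^2\boxtimes K^2\) with at most a double pole, \(W\sim2T(z_2)/u^2+T'(z_2)/u\).
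\item[(c)] The odd Atiyah class is the extension of \(\Omega_-\) by \(\Omega_+\otimes\Omega_-\) formed by the sections \(M\) of \(K^2\boxtimes L^3\) with \(M\sim\frac32J(z_2)/u^2+J'(z_2)/u\).
\end{enumerate}
The quotient maps send these sections to \(T\), \(T\) and \(J\) respectively.
\end{prop}
\begin{proof}
Over \(B_0\) we have \(q=\frac12J+\theta T\), and an antisymmetric \(2\)-density has the form
\[
F=\tfrac14A+\tfrac12\theta_1M(z_1,z_2)-\tfrac12\theta_2M(z_2,z_1)+\theta_1\theta_2W
\]
with \(A\) antisymmetric and \(W\) symmetric.
From \(1/z_{12}=1/u+\theta_1\theta_2/u^2\) and \(\theta_{12}/z_{12}^m=\theta_{12}/u^m\) we obtain
\[
P(q)=\frac{T}{2u}+\theta_1\Bigl(\frac{3J}{4u^2}+\frac{J'}{2u}\Bigr)-\theta_2\Bigl(\frac{3J}{4u^2}+\frac{J'}{4u}\Bigr)+\theta_1\theta_2\Bigl(\frac{2T}{u^2}+\frac{T'}{u}\Bigr),
\]
with all coefficients taken at \(z_2\).
This gives the stated polar parts; in (b) the term \(T'/u\) is forced by symmetry.
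The maps \(F\mapsto A\), \(F\mapsto W\) and \(F\mapsto M\) are therefore morphisms of extensions.
On the kernels they are the projections of \(\Sym^2\Omega|_{B_0}\) to its three summands, so their targets are the three components.
These are identified by \citet[Theorem 2.5]{DW-A}.
\end{proof}

Parts (a) and (b) recover the descriptions of Donagi and Witten, as their problem demands.

We now construct a cocycle.
The connected super group \(\OSp(1|2)\) acts on the vectors \(\hat Z=(z,1\,|\,\theta)\), which are densities of weight \(-1\), and preserves the bilinear form \(\langle\hat Z_1,\hat Z_2\rangle=z_{12}\).
A projective structure on \(X\) is an atlas with transition maps in this group.
By the super Schwarzian derivative \citep{Fr}, the projective structures form a torsor under the odd sections of \(\cQ\).
By Theorem~\ref{thm:standard}(b) they exist near any point \(b_0\) of \(B\), and we may choose one that is the Fuchsian structure on the fibre over \(b_0\).

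Let \(\Gamma\) be the fundamental group of the fibre, \(\tilde X\) the universal cover, and \(h\colon\Gamma\to\OSp(1|2)(\cO_B)\) the holonomy.
We normalize so that the fibre over \(b_0\) develops onto the unit disc.
For \(b\in B_0\) near \(b_0\), the reduced developing map has small Schwarzian derivative relative to the Fuchsian uniformization of its fibre.
By the Ahlfors--Weill theorem it is injective, with a bounded quasidisc \(U_b\) as image.
Moreover a \(\kappa\)-quasiconformal map of the sphere takes the unit disc to \(U_b\) and conjugates the reduced holonomies, and \(\kappa\to1\) as \(b\to b_0\).
For these facts and the distortion theorems below see \citet{Le}.
Thus \(\tilde X\) is an open subset of \(\bbC^{1|1}\times B\) with simply connected fibres.

For a density \(DH\) of weight \(1\) put \(\int_{Z_2}^{Z_1}DH=H(Z_1)-H(Z_2)\).
Define, with \(Z_0\) as variable of integration,
\begin{equation}\label{eq:R}
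R_q(Z_1,Z_2)=\frac{3}{z_{12}^4}\int_{Z_2}^{Z_1}z_{10}\,z_{02}\,q(Z_0).
\end{equation}
Kernels of this kind are known in conformal field theory as OPE blocks, see \citet{Cz}.

\begin{lemma}\label{lemma:R}
The expression \(R_q\) is an antisymmetric \(2\)-density on \(\tilde X\times_B\tilde X\), holomorphic off the diagonal, with polar part \(P(q)\).
If \(q\) comes from \(X\), then \(R_q\) is invariant under the diagonal action of \(\Gamma\).
\end{lemma}
\begin{proof}
Under \(\OSp(1|2)\), the function \(z_{ij}\) has weight \(-1\) in each variable.
So the integrand has weight \(1\) in \(Z_0\), and \(R_q\) has weight \(3\) in \(Z_1\) and \(Z_2\).
This also proves the invariance.
Exchanging \(Z_1\) and \(Z_2\) only reverses the integral.
For the polar part, move \(Z_2\) to the origin by a super translation, so that \(z_{10}z_{02}=(z_1-z_0-\theta_1\theta_0)z_0\).
Using \(D(\theta z^m)=z^m\) and \(Dz^{m+1}=(m+1)\theta z^m\) we find
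\[
R_{z^m}=\frac{3}{m+2}\,\theta_1z_1^{m-2},\qquad R_{\theta z^m}=\frac{3}{(m+2)(m+3)}\,z_1^{m-1}.
\]
Only the terms \(q(0)+\theta\,Dq(0)+z\,\partial q(0)\) of the Taylor series contribute poles, and they give~\eqref{P}.
\end{proof}

\begin{thm}\label{thm:Poincare}
Over a sufficiently small neighbourhood of \(b_0\), the series
\[
\sigma(q)=\sum_{\gamma\in\Gamma}(\gamma\times1)^*R_q
\]
converges normally and defines an \(\cO_B\)-linear splitting of~\eqref{eq:E}.
If \(\fM_g\) is covered by such neighbourhoods, with splittings \(\sigma_i\), then \(\sigma_j-\sigma_i\) is a \v Cech cocycle for the super Atiyah class.
\end{thm}
\begin{proof}
We show that on every compact set the series converges absolutely and uniformly after finitely many terms are omitted.
By Lemma~\ref{lemma:R}, the sum is then \(\Gamma\)-invariant in each variable, is antisymmetric, and has polar part \(P(q)\).
This proves all claims.

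Let \(d(\gamma)\) be the hyperbolic distance from \(0\) to \(\gamma0\) in the fibre over \(b_0\), and fix a finite symmetric set of generators of \(\Gamma\).
Shortest words are quasigeodesics.
Hence there is a constant \(c\) such that the word length of \(\gamma\) is at most \(c\,d(\gamma)\), and
\begin{equation}\label{eq:Morse}
d(\gamma_1)+d(\gamma_2)\leq d(\gamma)+c
\end{equation}
whenever a shortest word for \(\gamma\) is cut into \(\gamma_1\gamma_2\).
To measure a function or a matrix, expand it in the odd coordinates and add the supremum norms of the coefficients, with a weight \(\delta>0\) for each odd coordinate of \(B\).
This norm is submultiplicative.
Fix \(\varepsilon>0\) with \((8g+5)\varepsilon<\frac12\).
The constants \(C\) below may depend on the compact set, but the neighbourhood of \(b_0\) does not.

First we bound the holonomy.
At \(b_0\) the operator norm of \(h(\gamma)\) is \(e^{d(\gamma)/2}\).
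Given \(l\), choose \(\delta\) and the neighbourhood so small that \(\|h(\gamma)\|\leq2e^{d(\gamma)/2}\) for the finitely many words of length at most \(l\).
Cutting a shortest word of length \(m\) into such blocks and using~\eqref{eq:Morse} gives \(\|h(\gamma)\|\leq(2e^{c/2})^{m/l+1}e^{d(\gamma)/2}\).
For large \(l\) it follows that
\begin{equation}\label{eq:hbound}
\|h(\gamma)\|\leq Ce^{(1/2+\varepsilon)d(\gamma)} .
\end{equation}

The term of the series that belongs to \(\gamma\) is
\[
3\,n_\gamma^{-4}\int_{Z_2}^{\gamma Z_1}\langle h(\gamma)\hat Z_1,\hat Z_0\rangle\langle\hat Z_0,\hat Z_2\rangle\,q(Z_0),\qquad n_\gamma=\langle h(\gamma)\hat Z_1,\hat Z_2\rangle .
\]
Write \(\gamma=s_1\cdots s_m\) as a shortest word, put \(\gamma_j=s_1\cdots s_j\), and break the integral at the points \(\gamma_jZ_1\), \(0\leq j<m\).
By the invariance of \(q\), the part from \(\gamma_jZ_1\) to \(\gamma_{j+1}Z_1\) equals
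\[
\int_{Z_1}^{s_{j+1}Z_1}\langle h(\gamma_j^{-1}\gamma)\hat Z_1,\hat Z_0\rangle\langle\hat Z_0,h(\gamma_j^{-1})\hat Z_2\rangle\,q(Z_0).
\]
This is bilinear in the two matrices, with coefficients from a fixed finite set of holomorphic functions.
The same holds for the part from \(Z_2\) to \(Z_1\).
By~\eqref{eq:Morse} and~\eqref{eq:hbound}, the whole integral has norm at most \(C(1+d(\gamma))e^{(1/2+\varepsilon)d(\gamma)}\).

The reduced part of \(n_\gamma\) is \(\pm(\gamma z_1-z_2)\gamma'(z_1)^{-1/2}\).
Since \(\kappa\)-quasiconformal maps are H\"older continuous with exponent \(1/\kappa\), the distance from \(\gamma z_1\) to the boundary of \(U_b\) is at most \(Ce^{-d(\gamma)/\kappa}\).
So \(|\gamma z_1-z_2|\) is bounded below for all but finitely many \(\gamma\), and Koebe's theorem gives \(|\gamma'(z_1)|\leq Ce^{-d(\gamma)/\kappa}\).
Shrink the neighbourhood until \(1/\kappa\geq1-2\varepsilon\).
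Then the reduced part of \(n_\gamma\) has modulus at least \(C^{-1}e^{(1/2-\varepsilon)d(\gamma)}\).
The nilpotent part of \(n_\gamma\) is even and involves \(2g\) odd coordinates, so its \((g+1)\)-st power vanishes.
The geometric series and~\eqref{eq:hbound} yield
\[
\|n_\gamma^{-1}\|\leq Ce^{(-1/2+(2g+1)\varepsilon)d(\gamma)} .
\]

Altogether, the term of \(\gamma\) has norm at most \(C(1+d(\gamma))e^{(-3/2+(8g+5)\varepsilon)d(\gamma)}\).
The number of \(\gamma\) with \(d(\gamma)\leq r\) is \(O(e^r)\), so the series converges by the choice of \(\varepsilon\).
\end{proof}

\section{The structure sheaf}
Over \(B_0\) the family \(X\) is split, and \(C\subset X\), given by \(\theta=0\), is its underlying even manifold.
Following \citet{JKT}, one expects a function on \(\fM_g\) to be determined by its dependence on the spin curve and the gravitino.
We now determine exactly which expansions in the gravitino occur.
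Let \(\cN\subset\cO_B\) be the ideal generated by the odd functions, so that \(\cN^k/\cN^{k+1}=\Lambda^k\Omega_-\), and let \(C^{(k)}\) be the configuration space of \(k\) distinct points in the fibres of \(C\to B_0\).

For a function \(f\) on \(B\), restrict \(F_k(f)\) to \(B_0\) and put
\[
G_k(f)=(-1)^{k(k-1)/2}\,2^k\,F_k(f)\big|_{\theta_1=\dots=\theta_k=0}.
\]
This is an antisymmetric holomorphic section of \((L^3)^{\boxtimes k}\) on \(C^{(k)}\).
It is the \(k\)-th variation of \(f\) with respect to the gravitino, because~\eqref{eq:kernel} becomes
\begin{equation}\label{eq:G}
\Phi_k(f)(2\theta\alpha_1,\dots,2\theta\alpha_k)=\frac1{(2\pi i)^k}\int_{c_1\times\dots\times c_k}\alpha_1(z_1)\cdots\alpha_k(z_k)\,G_k(f)\,dz_1\cdots dz_k .
\end{equation}

The variation with respect to the metric is a classical operator.
A holomorphic section \(G\) of \((L^3)^{\boxtimes m}\) on \(C^{(m)}\) is a function of a spin curve, \(m\) distinct points \(z_i\), and non-zero vectors \(e_i\in L^{-1}_{z_i}\), homogeneous of degree \(3\) in each \(e_i\).
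These data form a deformation space of curves with points and non-zero tangent vectors \(e_i^2\).
Its cotangent space is \(H^0(K^2(2z_1+\dots+2z_m))\).
The differential of \(G\) is therefore a section
\[
\nabla G(z;z_1,\dots,z_m)
\]
of \(K^2\boxtimes(L^3)^{\boxtimes m}\) on \(C^{(m+1)}\).
With the sign of Theorem~\ref{thm:standard}(b), \(\frac1{2\pi i}\int_ca\,\nabla G\,dz\) is the derivative of \(G\) when the curve is reglued by the vector field \(a\) along a circle \(c\) that avoids the \(z_i\).
For \(m=0\) the operator \(\nabla\) is the exterior derivative on \(B_0\).

\begin{defn}
Let \(\cG\) be the sheaf on \(\SM_g\) of sequences \((G_k)_{k\geq0}\) of antisymmetric holomorphic sections \(G_k\) of \((L^3)^{\boxtimes k}\) on \(C^{(k)}\) with the following property.
For \(k\geq2\) and distinct \(z_2,\dots,z_k\), the section \(G_k\) has at most a simple pole at \(z_1=z_2\), and
\begin{equation}\label{eq:residue}
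\Res_{z_1=z_2}G_k(z_1,\dots,z_k)=-2\,\nabla G_{k-2}(z_2;z_3,\dots,z_k).
\end{equation}
The shuffle product of two sequences is
\[
(G\wedge G')_k=\sum_{I\sqcup I'=\{1,\dots,k\}}\sgn(I,I')\,G_{|I|}(z_I)\,G'_{|I'|}(z_{I'}),
\]
where \(\sgn(I,I')\) is the sign of the permutation that lists \(I\) and then \(I'\), each in increasing order.
The parity of \(G_k\) is that of \(k\).
\end{defn}

No super geometry enters this definition.

\begin{thm}\label{thm:structure}
The sheaf \(\cG\) is closed under the shuffle product, and \(f\mapsto(G_k(f))_{k\geq0}\) is an isomorphism of sheaves of super commutative algebras
\[
\cO_{\fM_g}\longrightarrow\cG .
\]
For every \(N\) it identifies \(\cO_{\fM_g}/\cN^{N+1}\) with the sheaf of finite sequences \((G_0,\dots,G_N)\) that satisfy the same conditions.
\end{thm}
\begin{proof}
We first verify~\eqref{eq:residue}.
Regluing the split family by \(v=a(z)\) gives the split family of the reglued spin curve.
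Its base is purely even, so its classifying map factors through \(B_0\).
Apply~\eqref{eq:G} to this family and take the part of first order in the regluing.
By the definition of \(\nabla\) we get
\[
\Phi_{k-1}(f)(a,2\theta\alpha_3,\dots,2\theta\alpha_k)=\frac1{(2\pi i)^{k-1}}\int a(z_2)\,\alpha_3\cdots\alpha_k\,\nabla G_{k-2}(f)\,dz_2\cdots dz_k .
\]
By~\eqref{eq:bracket}, two super symmetries commute to a vector field: \([2\theta\alpha_1,2\theta\alpha_2]=2\alpha_1\alpha_2\).
Insert this into~\eqref{eq:Ward}, with \(\alpha_1\) holomorphic on the disc bounded by \(c_1\).
Since \(\alpha_2,\dots,\alpha_k\) are arbitrary, we find
\[
\frac1{2\pi i}\int_{c_1}\alpha_1(z_1)\,G_k(f)\,dz_1=-2\,\alpha_1(z_2)\,\nabla G_{k-2}(f)
\]
for \(z_2\) inside and \(z_3,\dots,z_k\) outside of \(c_1\).
As this holds for all \(\alpha_1\), the pole is at most simple and has the required residue.

The product rule~\eqref{eq:Leibniz}, together with~\eqref{eq:G} and the anticommutativity of the \(\alpha_i\), gives \(G(ff')=G(f)\wedge G(f')\).
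The map \(G_0\) is the restriction to \(B_0\).
By Theorem~\ref{thm:standard}(b) and Example~\ref{ex:split}, \(G_1\) induces the isomorphism \(\cN/\cN^2\to\pi_*L^3\).
Consequently \(G_j\) vanishes on \(\cN^k\) for \(j<k\).
Furthermore \(G_k\) induces an isomorphism from \(\cN^k/\cN^{k+1}\) onto \(\Lambda^k\pi_*L^3\), the sheaf of antisymmetric sections of \((L^3)^{\boxtimes k}\) that are holomorphic on the whole fibre power \(C^k\).
Since \(\cN^{2g-1}=0\), the map is injective.

Now let \((G_k)\) be a local section of \(\cG\) with \(G_0=\dots=G_{k-1}=0\).
By~\eqref{eq:residue}, antisymmetry and Hartogs' theorem, \(G_k\) is holomorphic on \(C^k\).
So locally \(G_k=G_k(f)\) for some \(f\in\cN^k\), and subtracting the sequence of \(f\) removes one more term.
Starting from an arbitrary section, we reach after \(2g-1\) steps a sequence with \(G_0=\dots=G_{2g-2}=0\).
A first non-zero term of this sequence would lie in \(\Lambda^k\pi_*L^3\) with \(k>2g-2\).
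That sheaf is zero, because \(\pi_*L^3\) has rank \(2g-2\).
Hence the map is surjective, and \(\cG\) is closed under the product.
Stopping the induction at \(N\) proves the last statement.
\end{proof}

\begin{ex}
An even function modulo \(\cN^4\) is a pair \((G_0,G_2)\) with \(\Res G_2=-2\,dG_0\).
This is the first obstruction, as in Proposition~\ref{prop:components}(a).
An odd function modulo \(\cN^5\) is a pair \((G_1,G_3)\).
Locally \(G_3=H/\prod_{i<j}(z_i-z_j)\) with \(H\) symmetric and holomorphic, and~\eqref{eq:residue} reads
\[
H(z_2,z_2,z_3)=-2(z_2-z_3)^2\,\nabla G_1(z_2;z_3)=-3G_1(z_3)-2(z_2-z_3)G_1'(z_3)+\dots
\]
Here \(\nabla G_1\) is a section of the type in Proposition~\ref{prop:components}(c).
The ratio \(3:2\) of its two polar coefficients is exactly the one that the symmetry of \(H\) requires.
\end{ex}

\begin{rem}
The theorem also describes the higher obstructions.
Over an open subset of \(\SM_g\), a projection modulo \(\cN^{2k}\) is an algebra homomorphism that extends each function \(G_0\) to an even sequence \((G_0,G_2,\dots,G_{2k-2})\).
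To continue it, one has to find \(G_{2k}\), again multiplicatively, with the residues~\eqref{eq:residue}.
Two local solutions differ by a derivation with values in \(\Lambda^{2k}\Omega_-\).
These differences form the cocycle that obstructs the next step.
\end{rem}

\addsec{Summary}
Repeated variation of metric and gravitino turns jets on \(\fM_g\) into sequences of densities on the powers of the universal super Riemann surface.
Gauge invariance imposes the polar part~\eqref{P} on these densities, and it imposes nothing else.

In order two this gives the formula that Donagi and Witten asked for.
The super Atiyah class is the class of~\eqref{eq:E}, its restriction to the spin curves yields the three classical components, and the Poincar\'e series of the kernel~\eqref{eq:R} provides a cocycle.

Restricting to the underlying even manifold gives the structure sheaf.
Although \(\fM_g\) has no projection to \(\SM_g\) for \(g\geq3\), it can be built from the universal spin curve by the single condition~\eqref{eq:residue}.
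We have treated smooth surfaces without punctures; the extension to the boundary of the compactified moduli space is not addressed here.

\begin{thebibliography}{99}
\bibitem[Beilinson and Ginzburg(1992)]{BG} A. Beilinson and V. Ginzburg. Infinitesimal structure of moduli spaces of \(G\)-bundles. \emph{Internat. Math. Res. Notices} (1992), no. 4, 63--74.
\bibitem[Beilinson and Schechtman(1988)]{BS} A. Beilinson and V. Schechtman. Determinant bundles and Virasoro algebras. \emph{Comm. Math. Phys.} 118 (1988), 651--701.
\bibitem[Codogni and Viviani(2019)]{CV} G. Codogni and F. Viviani. Moduli and periods of supersymmetric curves. \emph{Adv. Theor. Math. Phys.} 23 (2019), 345--402.
\bibitem[Corr\^ea et~al.(2026)]{CDN} M. Corr\^ea, R. Donagi and S. Noja. Supermoduli spaces are non-projected in every genus \(g\geq3\). arXiv:2610.00490.
\bibitem[Corr\^ea and Noja(2026)]{CN} M. Corr\^ea and S. Noja. Formal moduli and the splitting theory of supermanifolds. arXiv:2605.03166.
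\bibitem[Czech et~al.(2016)]{Cz} B. Czech, L. Lamprou, S. McCandlish, B. Mosk and J. Sully. A stereoscopic look into the bulk. \emph{J. High Energy Phys.} 07 (2016), 129.
\bibitem[Deligne and Morgan(1999)]{DM} P. Deligne and J. Morgan. Notes on supersymmetry (following Joseph Bernstein). In \emph{Quantum Fields and Strings: A Course for Mathematicians}, vol. 1. Amer. Math. Soc., 1999.
\bibitem[Donagi and Noja(2026)]{DN} R. Donagi and S. Noja. Genus 4 supermoduli space is not projected. arXiv:2608.24996.
\bibitem[Donagi and Witten(2014)]{DW-A} R. Donagi and E. Witten. Super Atiyah classes and obstructions to splitting of supermoduli space. \emph{Pure Appl. Math. Q.} 9, 739--788. arXiv:1404.6257.
\bibitem[Donagi and Witten(2015)]{DW-NP} R. Donagi and E. Witten. Supermoduli space is not projected. \emph{Proc. Sympos. Pure Math.} 90 (2015), 19--72.
\bibitem[Eguchi and Ooguri(1987)]{EO} T. Eguchi and H. Ooguri. Conformal and current algebras on a general Riemann surface. \emph{Nuclear Phys. B} 282 (1987), 308--328.
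\bibitem[Esnault and Viehweg(1994)]{EV} H. Esnault and E. Viehweg. Higher Kodaira--Spencer classes. \emph{Math. Ann.} 299 (1994), 491--527.
\bibitem[Felder et~al.(2020)]{FKP} G. Felder, D. Kazhdan and A. Polishchuk. The moduli space of stable supercurves. arXiv:2006.13271.
\bibitem[Friedan(1986)]{Fr} D. Friedan. Notes on string theory and two dimensional conformal field theory. In \emph{Unified String Theories}. World Scientific, 1986.
\bibitem[Friedan et~al.(1986)]{FMS} D. Friedan, E. Martinec and S. Shenker. Conformal invariance, supersymmetry and string theory. \emph{Nuclear Phys. B} 271 (1986), 93--165.
\bibitem[Jost et~al.(2014)]{JKT} J. Jost, E. Ke\ss ler and J. Tolksdorf. Super Riemann surfaces, metrics, and gravitinos. arXiv preprint, December 2014.
\bibitem[Kapranov(1999)]{Ka} M. Kapranov. Rozansky--Witten invariants via Atiyah classes. \emph{Compositio Math.} 115 (1999), 71--113.
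\bibitem[Kontsevich(1987)]{Ko} M. Kontsevich. Virasoro algebra and Teichm\"uller spaces. \emph{Funct. Anal. Appl.} 21 (1987), 156--157.
\bibitem[LeBrun and Rothstein(1988)]{LR} C. LeBrun and M. Rothstein. Moduli of super Riemann surfaces. \emph{Comm. Math. Phys.} 117 (1988), 159--176.
\bibitem[Lehto(1987)]{Le} O. Lehto. \emph{Univalent Functions and Teichm\"uller Spaces}. Springer, 1987.
\bibitem[Manin(1988)]{Ma} Yu. Manin. Neveu--Schwarz sheaves and differential equations for Mumford superforms. \emph{J. Geom. Phys.} 5 (1988), 161--181.
\bibitem[Verlinde and Verlinde(1987)]{VV} E. Verlinde and H. Verlinde. Multiloop calculations in covariant superstring theory. \emph{Phys. Lett. B} 192 (1987), 95--102.
\bibitem[Witten(2019)]{Wi} E. Witten. Notes on super Riemann surfaces and their moduli. \emph{Pure Appl. Math. Q.} 15 (2019), 57--211.
\end{thebibliography}

\end{document}
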